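\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rz}{\mathbb R^n\setminus\{0\}}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Fi}{\mathcal F^{-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Mixed Local--Nonlocal Operators]
{Complete Expansions of the Fundamental Solution for Mixed Local--Nonlocal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35A08; Secondary 35C10, 35C20, 35R11, 60J45}
\keywords{Mixed local--nonlocal operators, stable operators, fundamental solutions, convergent expansions, small divisors}

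\begin{abstract}
We expand to all orders the fundamental solution of $-\Delta+L$, where $L$ is any nondegenerate symmetric stable operator of order $2s\in(0,2)$. For $L=(-\Delta)^s$, Li, Wang, and Xie recently found the first correction at the origin and at infinity. We show that for every $L$ the expansion at the origin, suitably grouped, converges in the whole space with an explicit factorial error bound. Without grouping, its domain of convergence is determined by the Diophantine properties of $s$. At infinity, the attainable accuracy depends on the regularity of the spectral measure of $L$. We find this accuracy and prove a converse; in particular, a complete expansion exists if and only if the spectral measure has a smooth density. For $L=(-\Delta)^s$ we compute every coefficient and the exponentially small error left by optimal truncation at infinity.
\end{abstract}

\maketitle

\section{Introduction}

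A particle that diffuses and also makes long jumps is governed by an operator with two different orders. We study
\[
\mathscr L=-\Delta+L\qquad\text{in }\R^n,\quad n\ge2,
\]
where $L$ is a symmetric stable operator of order $2s$, $0<s<1$. The model case is $L=(-\Delta)^s$. Its potential theory is developed in \cite{SV2007,CKSV2010} and its regularity theory in \cite{BDVV2022,DM2024}. General stable operators are treated in \cite{FR2024}.

By a \emph{spectral measure} we mean a finite, even, nonnegative measure $\mu$ on $\Sn$ that is not supported in a hyperplane through the origin. It defines the L\'evy measure $\dd\nu(y)=t^{-1-2s}\dd t\dd\mu(\theta)$, where $y=t\theta$, and the operator
\[
Lu(x)=\frac12\int_{\R^n}\bigl(2u(x)-u(x+y)-u(x-y)\bigr)\dd\nu(y).
\]
A suitable constant density gives $(-\Delta)^s$, and a suitable atomic measure gives $\sum_i(-\partial_i^2)^s$. We use the Fourier transform $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$. The symbol $\psi(\xi)=\int(1-\cos\xi\cdot y)\dd\nu(y)$ of $L$ is continuous, even, homogeneous of degree $2s$, and positive for $\xi\ne0$. The fundamental solution of $\mathscr L$ is
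\[
G=\Fi m\in\mathcal S'(\R^n),\qquad m(\xi)=\frac1{|\xi|^2+\psi(\xi)}.
\]

For $L=(-\Delta)^s$ and $n\ge3$, the leading behavior of $G$ at the origin and at infinity is contained in the work of Rao, Song, and Vondra\v cek \cite{RSV2006}, and two-sided bounds are given in \cite{GLX2026}. Li, Wang, and Xie \cite[Theorem~1.1]{LWX2026} went one step further. For the same operator and $n\ge2$, they determined the first correction to $G$ and $\nabla G$ at both ends, leaving the additive constants in dimensions two and three undetermined. Their theorem is the starting point of this paper.

Two other lines of work are close to ours. The first concerns the Linnik densities $\Fi(1+|\xi|^\alpha)^{-1}$. These were expanded to all orders by Kotz, Ostrovskii, and Hayfavi \cite{KOH1995} for $n=1$ and by Ostrovskii \cite{O1995} in higher dimensions; see also Lim and Teo \cite{LT2010}. These authors use Mellin--Barnes integrals, and \cite{KOH1995} shows that the series at the origin converge for almost every $\alpha$ but not for certain Liouville numbers. A related phenomenon, and its cure by rearranging the terms, is studied in \cite{K2013}. The multidimensional kernels in these papers are radial. The second line concerns the potential kernel $\Fi(1/\psi)$ of an anisotropic stable operator. Bogdan and Sztonyk \cite{BS2007} found the threshold on $\mu$ for its continuity away from the origin, together with a converse, and Sztonyk \cite{S2010} treated its derivatives.

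We extend the theorem of \cite{LWX2026} to all orders and to all spectral measures. At the origin we replace the asymptotic statement by an exact series. At infinity we determine how far the expansion can be carried.

Some notation is needed to describe the terms. Put
\[
\sigma=2-2s,\qquad \lambda_k=2-n+k\sigma\quad(k\in\mathbb Z),\qquad w(z)=\frac{z+n-2}{\sigma},
\]
so that $w(\lambda_k)=k$. For $\theta\in\Sn$ and $x\in\R^n$ put
\[
b(\theta)=\psi(\theta)^{1/\sigma},\qquad b_*=\max_{\Sn}b,\qquad
h(x)=\max_{\theta\in\Sn}b(\theta)|x\cdot\theta|.
\]
The norm $h$ is the support function of the set $\{|\xi|^2\le\psi(\xi)\}$ on which the nonlocal part dominates. For $\Re z<0$ define
\begin{equation}\label{eq:Ez}
E_z=\Fi e_z,\qquad
e_z(\xi)=\frac{\psi(\xi)^{w(z)}}{|\xi|^{2+2w(z)}}=b\Bigl(\frac{\xi}{|\xi|}\Bigr)^{z+n-2}|\xi|^{-n-z}.
\end{equation}
This distribution is homogeneous of degree $z$. By Proposition~\ref{prop:Ez}, it continues meromorphically to $z\in\mathbb C$, and for $\Re z>-1$ it is the function
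\begin{equation}\label{eq:plane}
E_z(x)=\frac{-\pi}{2(2\pi)^n\,\Gamma(1+z)\sin\frac{\pi z}2}\int_{\Sn}b(\theta)^{z+n-2}|x\cdot\theta|^z\dd\theta .
\end{equation}
Its poles are the points $2j$, $j\in\mathbb N_0$. They are simple, with residues $-P_j$, where
\[
P_j(x)=\frac{(-1)^j}{(2\pi)^n(2j)!}\int_{\Sn}b(\theta)^{2j+n-2}(x\cdot\theta)^{2j}\dd\theta .
\]

The exponents at the origin form the set
\[
\Lambda=\{\lambda_k:k\in\mathbb N_0\}\cup2\mathbb N_0,
\]
and sums over $\lambda$ always run through $\Lambda$ in increasing order. An exponent is \emph{resonant} if it belongs to both parts of this union. For $k\ge0$, let $U_k$ be the constant term in the Laurent expansion of $E_z$ at $\lambda_k$. Thus $U_k=E_{\lambda_k}$ unless $\lambda_k$ is resonant. Define
\begin{equation}\label{eq:T}
T_\lambda=
\begin{cases}
(-1)^kU_k,&\lambda=\lambda_k,\\[1ex]
-\dfrac{\pi P_j}{\sigma\sin\pi w(2j)},&\lambda=2j\text{ not resonant}.
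\end{cases}
\end{equation}
A nonresonant term $T_\lambda$ is homogeneous of degree $\lambda$. If $\lambda=\lambda_k=2j$, then $T_\lambda$ is the sum of $(-1)^kP_j(x)\log\frac1{|x|}$ and a homogeneous function of degree $2j$. Hence logarithms occur exactly at those $\lambda_k\ge0$ for which $ks+\frac n2$ is an integer. The terms with $\lambda>0$ are continuous on $\R^n$. The finitely many others are regarded for now as tempered distributions.

Finally, write $\|t\|$ for the distance from $t\in\R$ to $\mathbb Z$. Set $\rho_{n,s}=\infty$ if $s$ is rational, and otherwise
\[
\rho_{n,s}=\liminf_{j\to\infty}\left((2j)!\,\Bigl\|\frac{2j+n-2}{2-2s}\Bigr\|\right)^{1/(2j)}\in[0,\infty].
\]

Our first theorem requires no regularity of $\mu$.

\begin{theorem}[The series at the origin]\label{thm:series}
Let $n\ge2$, $0<s<1$, and let $\mu$ be any spectral measure. For $c\in(0,\infty)\setminus\Lambda$ put
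\[
R_c=G-\sum_{\lambda<c}T_\lambda .
\]
\begin{enumerate}
\item \textbf{Global remainder estimate.}
For every integer $0\le\ell<c$ we have $R_c\in C^\ell(\R^n)$. For $|\beta|=\ell$ and all $x\in\R^n$,
\begin{equation}\label{eq:remainder}
|\partial^\beta R_c(x)|\le
\frac{b_*^{\,n-2+\ell}}{2\bigl|\sin\frac{\pi c}2\,\sin\pi w(c)\bigr|}\,
\frac{h(x)^{c-\ell}}{\Gamma(1+c-\ell)} .
\end{equation}

\item \textbf{Convergence of the grouped series.}
Each interval $[2j+\frac12,2j+\frac32]$, $j\in\mathbb N_0$, contains a point $c_j$, independent of $\mu$, with $2|\sin\frac{\pi c_j}2\sin\pi w(c_j)|\ge1$. For every $\beta$, $\partial^\beta R_{c_j}\to0$ locally uniformly in $\R^n$. In this sense
\[
G=\lim_{j\to\infty}\sum_{\lambda<c_j}T_\lambda\qquad\text{in all of }\R^n .
\]

\item \textbf{Convergence without grouping.}
The series $\sum_{\lambda>0}T_\lambda(x)$ converges absolutely and locally uniformly in $\{h<\rho_{n,s}\}$, with sum $G-\sum_{\lambda\le0}T_\lambda$. It diverges at every point of $\{h>\rho_{n,s}\}$.

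\item \textbf{Values of the radius.}
We have $\rho_{n,s}=\infty$ unless $s$ is a Liouville number. For every $\rho\in[0,\infty]$, the set $\{s:\rho_{n,s}=\rho\}$ is dense in $(0,1)$.
\end{enumerate}
\end{theorem}

The regularity of $\mu$ matters for the singular terms at the origin and for all terms at infinity. We measure it on a single scale. We say that $\mu$ is \emph{$\tau$-regular} in the following cases:
\begin{itemize}
\item $\tau\le0$ and $\mu(B_r(\theta))\le Cr^{n-1+\tau}$ for all $\theta\in\Sn$ and $0<r\le1$;
\item $\tau>0$ and $\mu$ has a density in the H\"older class $C^\tau(\Sn)$, read as $C^{\tau-1,1}$ when $\tau$ is an integer.
\end{itemize}
Every spectral measure is $(1-n)$-regular, and a measure with bounded density is $0$-regular. The terms and remainders at infinity are
\[
V_k=E_{\lambda_{-k-1}}=\Fi\Bigl(\frac{|\xi|^{2k}}{\psi^{k+1}}\Bigr),\qquad
W_K=G-\sum_{k=0}^{K-1}(-1)^kV_k ,
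\]
where $k,K\in\mathbb N_0$. The degree of $V_k$ is $2s-n-k\sigma$.

\begin{theorem}[Pointwise expansions]\label{thm:pointwise}
Let $\mu$ be $\tau$-regular with $\tau\ge1-n$. Let $\ell$ be an integer with $0\le\ell<\tau+4$, and let $|\beta|=\ell$.
\begin{enumerate}
\item \textbf{Expansion at the origin.}
$G$ and all the $T_\lambda$ belong to $C^\ell(\Rz)$. For every $\lambda'\in\Lambda$,
\[
\partial^\beta\Bigl(G-\sum_{\lambda<\lambda'}T_\lambda\Bigr)(x)=O\bigl(|x|^{\lambda'-\ell}\bigr)\qquad\text{as }|x|\to0,
\]
with an additional factor $\log\frac1{|x|}$ if $\lambda'$ is resonant.

\item \textbf{Expansion at infinity.}
Let $K\ge0$ be such that $\ell+k\sigma<\tau+4s$ for all $0\le k<K$. Then $V_0,\dots,V_{K-1}\in C^\ell(\Rz)$, and for $|x|\ge2$,
\begin{equation}\label{eq:far}
|\partial^\beta W_K(x)|\le C
\begin{cases}
|x|^{2s-n-K\sigma-\ell},&\ell+K\sigma<\tau+4s,\\
|x|^{-n-2s-\tau}\log|x|,&\ell+K\sigma=\tau+4s,\\
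|x|^{-n-2s-\tau},&\ell+K\sigma>\tau+4s.
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

For $\tau\le0$, the assertion about the leading term $V_0$ is due to Bogdan and Sztonyk \cite[Theorem~1]{BS2007} when $\ell=0$, and to Sztonyk \cite[Theorem~1]{S2010} in general. In their language, $\nu$ is an $(n+\tau)$-measure.

According to \eqref{eq:far}, the expansion at infinity stops at the order $|x|^{-n-2s-\tau}$. The next theorem shows, for each individual measure, that neither this exponent nor the threshold $\tau+4$ can be improved unless the measure is more regular. By an \emph{expansion with error $O(|x|^{-N})$} we mean an identity
\[
G=H_1+\dots+H_J+O(|x|^{-N})\qquad\text{outside some ball},
\]
where each $H_i$ is a measurable function, positively homogeneous of some real degree and bounded on $\Sn$.

\begin{theorem}[Converse]\label{thm:converse}
Let $\mu$ be any spectral measure.
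\begin{enumerate}
\item If $\ell\in\mathbb N_0$ and $G$ is of class $C^\ell$ in a punctured neighborhood of the origin, then $\mu$ is $(\ell-4)$-regular. If moreover $\ell\ge5-n$, then $\mu$ has no atoms.
\item Let $\tau\ge1-n$, $\tau\notin\mathbb N_0$. If $G$ has an expansion with error $O(|x|^{-n-2s-\tau})$, then $\mu$ is $\tau$-regular.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:pointwise}, the implication in (2) is an equivalence when $\tau>-4$ and $\tau+4s\notin\sigma\mathbb N_0$. We record three consequences.

\begin{corollary}\label{cor}
\quad
\begin{enumerate}
\item $G$ has an expansion with error $O(|x|^{-N})$ for every $N$ if and only if $\mu$ has a $C^\infty$ density.
\item $G\in C^\ell(\Rz)$ for every spectral measure if and only if $\ell\le4-n$.
\item Let $\mu$ have a bounded density. If $s>\frac13$, then
\[
G=V_0-V_1+o\bigl(|x|^{4s-2-n}\bigr)\qquad\text{as }|x|\to\infty.
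\]
If $s<\frac13$, then $G$ has no expansion with error $O(|x|^{4s-2-n})$ unless the density has a H\"older continuous representative.
\end{enumerate}
\end{corollary}

Thus the two-term formula at infinity in \cite{LWX2026} extends to all bounded densities when $s>\frac13$, and fails to do so when $s<\frac13$. We do not treat the endpoint $s=\frac13$, nor the boundary $\{h=\rho_{n,s}\}$ in Theorem~\ref{thm:series}.

We turn to the model operator. Here $b\equiv1$ and $h(x)=|x|$, so the bound \eqref{eq:remainder} at $c=c_j$ is uniform in $n$ and $s$. Theorem~\ref{thm:pointwise} applies with every $\tau$, hence to all orders and all derivatives. Let $\Psi=\Gamma'/\Gamma$ and
\begin{gather*}
\kappa_{n,\alpha}=\frac{\Gamma(\frac{n-\alpha}2)}{2^\alpha\pi^{n/2}\Gamma(\frac\alpha2)},\qquad
a_j=\frac{(-1)^j}{2^{n-1+2j}\pi^{n/2}\,j!\,\Gamma(j+\frac n2)},\\
B(p)=\frac{2^{p-2}}{\pi^{n/2+1}}\,\Gamma\Bigl(\frac p2\Bigr)\Gamma\Bigl(\frac{p+n-2}2\Bigr).
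\end{gather*}

\begin{theorem}[The operator $-\Delta+(-\Delta)^s$]\label{thm:radial}
Let $L=(-\Delta)^s$ and $r=|x|>0$.
\begin{enumerate}
\item \textbf{The terms at the origin.} At nonresonant exponents,
\[
T_{\lambda_k}=(-1)^k\kappa_{n,2+k\sigma}\,r^{\lambda_k},\qquad
T_{2j}=-\frac{\pi a_j}{\sigma\sin\pi w(2j)}\,r^{2j}.
\]
If $\lambda_k=2j$, then
\[
T_{2j}=(-1)^ka_jr^{2j}\Bigl(\log\frac2r+\frac{\Psi(j+1)+\Psi(j+\frac n2)}2\Bigr).
\]

\item \textbf{The terms at infinity.} We have
\[
(-1)^kV_k=\sin\bigl((k+1)\pi s\bigr)B\bigl((k+1)\sigma\bigr)\,r^{2s-n-k\sigma},
\]
and the series of these terms diverges for every $r$. For all $K\ge0$ and $r>0$,
\begin{equation}\label{eq:explicit-far}
|W_K(x)|\le\frac{B(p)}{2\sin\frac{\pi s}2}\,r^{2-n-p},\qquad p=\Bigl(K+\frac12\Bigr)\sigma .
\end{equation}

\item \textbf{Optimal truncation.} If $r\to\infty$ and $K\sigma-r$ stays bounded, then
\begin{equation}\label{eq:optimal}
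W_K(x)=\frac{e^{-r}}{(2\pi r)^{n/2}}
\left(\frac{\cos\bigl((K+\frac12)\pi s\bigr)}{\sin\frac{\pi s}2}+o(1)\right).
\end{equation}
\end{enumerate}
\end{theorem}

The expansions of \cite[Theorem~1.1]{LWX2026} are obtained by keeping the first two or three terms and taking $\ell\le1$ in Theorem~\ref{thm:pointwise}. The constants left undetermined there are
\[
C_{2,s}=\frac{\log2-\gamma}{2\pi},\qquad
C_{3,s}=-\frac1{2\pi\sigma\sin(\pi/\sigma)},
\]
where $\gamma$ is Euler's constant. The bounded term in the expansion of $G$ for $n=3$, $s=\frac12$ tends to $(\gamma-1)/(2\pi^2)$.

The proofs rest on two tools. The first is a Mellin--Barnes integral for $G$ whose integrand is a multiple of $E_z$. Moving the line of integration to the right produces the $T_\lambda$, and moving it to the left produces the $V_k$. In the radial case this is the method of \cite{KOH1995,O1995,LT2010}. There $G$ is a Fox $H$-function, and the terms in Theorem~\ref{thm:radial} could also be derived from Braaksma's general theory \cite{B1964}; the use of such integrals for optimal truncation is described in \cite{PK2001}. For general $\mu$ we use the plane wave formula \eqref{eq:plane}, a device familiar from elliptic differential operators \cite{J1955,GS1964}. It involves no derivatives of $\psi$, which is why Theorem~\ref{thm:series} holds for every measure.

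The second tool is needed for Theorems~\ref{thm:pointwise} and~\ref{thm:converse}. As in \cite{LWX2026}, we decompose the multipliers dyadically, but symbol estimates are not available when $\mu$ is rough. Instead, we encode $\tau$-regularity as membership of $\psi$ in a weighted Wiener algebra. By an argument of Brandenburg \cite{B1975}, this algebra is closed under analytic functions. Since $\widehat W_K$ is an analytic function of $\psi$ and $|\xi|^2$, and $\psi$ is an analytic function of $\widehat W_K$ and $|\xi|^2$, information passes in both directions.

Sections~\ref{sec:series} and~\ref{sec:pointwise} prove Theorems~\ref{thm:series} and~\ref{thm:pointwise}. Section~\ref{sec:converse} proves the converse and the corollary, and Section~\ref{sec:radial} treats the model operator. The three appendices deal with the distributions $E_z$, the Wiener algebra, and the symbol $\psi$. They do not depend on the other sections.

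\section{Proof of Theorem \ref{thm:series}}\label{sec:series}

\begin{proof}
Integrals of distributions with respect to $z$ are understood after pairing with a Schwartz function. Put
\[
M_z=\frac{\pi}{\sigma\sin\pi w(z)}\,E_z,\qquad
I_c=-\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}M_z\dd z .
\]

\medskip
\textbf{Step 1. An integral representation of $G$.}
For $X>0$, formula \eqref{eq:sech} with $\alpha=i\log X$ gives
\[
-\frac1{2\pi i}\int_{\Re w=-1/2}\frac{\pi X^w}{\sin\pi w}\dd w
=\frac12\int_\R\frac{X^{-1/2+iv}}{\cosh\pi v}\dd v=\frac1{1+X}.
\]
Take $X=\psi(\xi)/|\xi|^2$, multiply by $|\xi|^{-2}$, and substitute $w=w(z)$. With $c_*=2-n-\frac\sigma2<0$ we obtain
\[
m(\xi)=-\frac1{2\pi i}\int_{\Re z=c_*}\frac{\pi\,e_z(\xi)}{\sigma\sin\pi w(z)}\dd z .
\]
On this line $|e_z|=e_{c_*}$, which is locally integrable and bounded at infinity. Fubini's theorem therefore gives $G=I_{c_*}$.

\medskip
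\textbf{Step 2. Moving the line of integration.}
The poles of $M_z$ lie among the points $\lambda_k$, $k\in\mathbb Z$, and $2j$, $j\in\mathbb N_0$. Those to the right of $c_*$ form $\Lambda$. Since
\[
\frac{\pi}{\sigma\sin\pi w(z)}=\frac{(-1)^k}{z-\lambda_k}+O(|z-\lambda_k|)\qquad\text{as }z\to\lambda_k,
\]
the residue of $M_z$ at $\lambda\in\Lambda$ is $T_\lambda$, whether or not $\lambda$ is resonant. The residue at $\lambda_{-k-1}$ is $(-1)^{k+1}V_k$. By Proposition~\ref{prop:Ez}(2) and \eqref{eq:sin}, $\langle M_z,\varphi\rangle=O(e^{-\pi|\Im z|/\sigma})$ as $|\Im z|\to\infty$, uniformly in vertical strips. The residue theorem now yields
\begin{equation}\label{eq:shift}
R_c=I_c\quad\text{for }c\in(0,\infty)\setminus\Lambda,\qquad
W_K=I_{2-n-(K+1/2)\sigma}\quad\text{for }K\ge0 .
\end{equation}

\medskip
\textbf{Step 3. The remainder estimate.}
Let $z=c+iy$ and $|\beta|=\ell<c$. The function $t\mapsto|t|^z$ is of class $C^\ell$ on $\R$. Hence $E_z\in C^\ell(\R^n)$, and \eqref{eq:plane} gives
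\[
\partial^\beta E_z(x)=
\frac{-\pi\displaystyle\int_{\Sn}b(\theta)^{z+n-2}\,\theta^\beta\,|x\cdot\theta|^{z-\ell}\operatorname{sgn}(x\cdot\theta)^\ell\dd\theta}
{2(2\pi)^n\,\Gamma(1+z-\ell)\sin\frac{\pi z}2}.
\]
The integrand is at most $b_*^{n-2+\ell}h(x)^{c-\ell}$ in modulus. By \eqref{eq:sin}, \eqref{eq:gamma}, and the inequality $\cosh\pi y\le2\cosh^2\frac{\pi y}2$,
\[
\Bigl|\Gamma(1+z-\ell)\sin\frac{\pi z}2\Bigr|\ge\frac1{\sqrt2}\,\Gamma(1+c-\ell)\Bigl|\sin\frac{\pi c}2\Bigr| .
\]
Since $|\Sn|\le(2\pi)^{n-1}$, it follows that
\[
|\partial^\beta E_z(x)|\le\frac{b_*^{n-2+\ell}h(x)^{c-\ell}}{\Gamma(1+c-\ell)|\sin\frac{\pi c}2|}\qquad\text{for all }y\in\R .
\]
Moreover, by \eqref{eq:sin} and \eqref{eq:sech},
\[
\frac1{2\pi}\int_\R\frac{\pi\dd y}{\sigma|\sin\pi w(c+iy)|}
\le\frac1{2|\sin\pi w(c)|}\int_\R\frac{\mathrm{d}y}{\sigma\cosh(\pi y/\sigma)}
=\frac1{2|\sin\pi w(c)|}.
\]
So the integral $I_c$ converges pointwise, may be differentiated $\ell$ times under the integral sign, and satisfies \eqref{eq:remainder}. This proves (1).

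\medskip
\textbf{Step 4. The grouped series.}
On $[2j+\frac12,2j+\frac32]$ we have $|\sin\frac{\pi c}2|\ge2^{-1/2}$. The image of this interval under $w$ has length $1/\sigma>\frac12$, while the components of $\{t\in\R:|\sin\pi t|<2^{-1/2}\}$ have length $\frac12$. Hence the interval contains a point $c_j$ with $|\sin\pi w(c_j)|\ge2^{-1/2}$. Since $r^c/\Gamma(1+c)\to0$ as $c\to\infty$ for every $r>0$, assertion (2) follows from (1).

\medskip
\textbf{Step 5. The series without grouping.}
Wherever the series converges, its sum is identified by (2).

Suppose first that $s$ is rational, with denominator $q$. Then all $\lambda_k$ lie in $q^{-1}\mathbb Z$, and
\[
T_\lambda=R_{\lambda-1/(2q)}-R_{\lambda+1/(2q)}\qquad\text{for }0<\lambda\in\Lambda .
\]
At the points $c=\lambda\pm\frac1{2q}$, both sines in \eqref{eq:remainder} are bounded away from zero uniformly in $\lambda$. The series therefore converges absolutely and locally uniformly in $\R^n$.

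Now let $s$ be irrational. Then no positive exponent is resonant, and $\delta_j=\|w(2j)\|>0$ for $j\ge1$. As $2\delta_j\le|\sin\pi w(2j)|\le\pi\delta_j$, we have
\begin{equation}\label{eq:even-size}
|T_{2j}(x)|\asymp\frac1{(2j)!\,\delta_j}\int_{\Sn}\bigl(b(\theta)|x\cdot\theta|\bigr)^{2j}\,b(\theta)^{n-2}\dd\theta,
\end{equation}
with constants independent of $j$ and $x$. The $2j$-th root of the integral tends to $h(x)$. If $h(x)>\rho_{n,s}$, then $\limsup_j|T_{2j}(x)|^{1/(2j)}>1$, and the series diverges.

For $\lambda_k>1$, let $2j$ be the even integer nearest to $\lambda_k$. Then
\[
\Bigl|\sin\frac{\pi\lambda_k}2\Bigr|\ge|\lambda_k-2j|=\sigma|k-w(2j)|\ge\sigma\delta_j,
\qquad \Gamma(1+\lambda_k)\ge(2j-1)!.
\]
Fix $0<r<\rho_{n,s}$. By \eqref{eq:plane} and \eqref{eq:even-size}, both $|T_{\lambda_k}|$ and $|T_{2j}|$ are bounded on $\{h\le r\}$ by
\[
C_r\,\frac{j\,r^{2j}}{(2j)!\,\delta_j}.
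\]
Each $j$ arises from at most $1+2/\sigma$ indices $k$. The root test completes the proof of (3).

\medskip
\textbf{Step 6. The values of $\rho_{n,s}$.}
Put $\alpha=1/\sigma\in(\frac12,\infty)$. If $s$ is irrational and not a Liouville number, the same is true of $\alpha$. Then $\delta_j\ge Cj^{-A}$ for some $A,C>0$, and $\rho_{n,s}=\infty$.

Let $0<\rho<\infty$ and $f(q)=(q-n+2)!\,\rho^{-(q-n+2)}$. For large integers $q$, this function increases to infinity. We construct $\alpha$ through its continued fraction, with partial quotients $d_i$ and denominators $q_{i+1}=d_{i+1}q_i+q_{i-1}$. We use the classical facts \cite{K1964} that, for large $i$,
\[
\frac1{2q_{i+1}}<\|q_i\alpha\|<\frac1{q_{i+1}},\qquad
\|q\alpha\|\ge\|q_i\alpha\|\quad\text{for }1\le q<q_{i+1}.
\]
Prescribe a long initial block of partial quotients, so as to place $\alpha$ in a given open interval. Continue with
\[
d_{i+1}\in\bigl\{\lceil f(q_i)\rceil,\ \lceil f(q_i)\rceil+1\bigr\},
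\]
choosing the value that makes $q_{i+1}$ even whenever $q_i$ is odd. Consecutive denominators are coprime, so both parities occur infinitely often. Also $f(q_i)\le q_{i+1}\le4q_if(q_i)$ for large $i$. Therefore
\[
f(q_i)\|q_i\alpha\|\le1,\qquad
f(q)\|q\alpha\|\ge\frac{f(q_i)}{2q_{i+1}}\ge\frac1{8q}\quad\text{for }q_i\le q<q_{i+1}.
\]
For $q=2j+n-2$ we have $(2j)!\,\delta_j=\rho^{2j}f(q)\|q\alpha\|$, and infinitely many $q_i$ are of this form. Hence $\rho_{n,s}=\rho$. The same construction with $f(q)=(q!)^2$ gives $(2j)!\,\delta_j\le1/(2j)!$ for infinitely many $j$, and so $\rho_{n,s}=0$. This proves (4).
\end{proof}

\section{Proof of Theorem \ref{thm:pointwise}}\label{sec:pointwise}

\begin{proof}
Put $N=n+2s+\tau$. We use the algebras $\A_N$ and $\A_N^\loc$, the notion of order, and the operators $\K_\pm$ of Appendix~\ref{app:wiener}. By Proposition~\ref{prop:symbol} and Lemma~\ref{lem:wiener}, every integer power of $\psi$ belongs to $\A_N^\loc$.

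\medskip
\textbf{Step 1. The orders of $m$.}
Given $\chi\in C_c^\infty(\Rz)$, choose $\widetilde\chi\in C_c^\infty(\Rz)$ with $0\le\widetilde\chi\le1$ and $\widetilde\chi=1$ on $\operatorname{supp}\chi$. For $0\le t\le1$, the function
\[
F_t=1-\widetilde\chi+\widetilde\chi\,\bigl(t|\xi|^2+(1-t)\psi\bigr)
\]
belongs to $\A_N$ and has a positive infimum. It is invertible in $\A_N$ by Lemma~\ref{lem:wiener}. Inversion is continuous in a Banach algebra, so $\sup_t\|1/F_t\|_N<\infty$. Since
\[
\chi(\xi)\,m(2^j\xi)=\frac1{2^{2j}+2^{2sj}}\,\frac{\chi(\xi)}{F_{t_j}(\xi)},
\qquad t_j=\frac{2^{2j}}{2^{2j}+2^{2sj}},
\]
the multiplier $m$ has order $-2$ at high frequencies and order $-2s$ at low frequencies.

\medskip
\textbf{Step 2. The expansion at the origin.}
By Proposition~\ref{prop:Ez}(3), $\widehat U_k=\psi^k|\xi|^{-2k-2}$ in $\Rz$. For $k\ge1$ this function is homogeneous of degree $d=-2-k\sigma\le2s-4$, and $n+d+\ell<N$ because $\ell<\tau+4$. Lemma~\ref{lem:dyadic}(1) gives $U_k\in C^\ell(\Rz)$. The same holds for $U_0$, since $|\xi|^{-2}\in\A_{N'}^\loc$ for every $N'$. Hence every $T_\lambda$ is in $C^\ell(\Rz)$.

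Choose $c\notin\Lambda$ with $c>\max\{\ell,\lambda'\}$. Then
\[
G-\sum_{\lambda<\lambda'}T_\lambda=\sum_{\lambda'\le\lambda<c}T_\lambda+R_c .
\]
By homogeneity, $\partial^\beta T_\lambda=O(|x|^{\lambda-\ell})$ as $|x|\to0$, with a logarithmic factor if $\lambda$ is resonant. Together with Theorem~\ref{thm:series}(1), this proves (1).

\medskip
\textbf{Step 3. The expansion at infinity.}
The function $\widehat V_k$ is homogeneous of degree $k\sigma-2s$, and
\begin{equation}\label{eq:count}
(n+k\sigma-2s+\ell)-N=(\ell+k\sigma)-(\tau+4s).
\end{equation}
This is negative for $k<K$, so $V_k\in C^\ell(\Rz)$ by Lemma~\ref{lem:dyadic}(1).

Summing a finite geometric series, we find
\begin{equation}\label{eq:WK}
\widehat W_K=(-1)^K\Bigl(\frac{|\xi|^2}{\psi}\Bigr)^Km .
\end{equation}
This function is locally integrable and has polynomial growth, so $W_K=\K_-\widehat W_K+\K_+\widehat W_K$. By Step 1, it has order $K\sigma-2s>-n$ at low frequencies. Lemma~\ref{lem:dyadic}(2) and \eqref{eq:count} with $k=K$ show that $\partial^\beta\K_-\widehat W_K$ obeys the bound \eqref{eq:far}.

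At high frequencies we write instead
\[
\widehat W_K=|\xi|^{-2}-|\xi|^{-2}\psi\,m-\sum_{k<K}(-1)^k\widehat V_k .
\]
Lemma~\ref{lem:dyadic}(1) applies to each term. For the first, use it with a large $N'\ge N$ in place of $N$. The second has order $2s-4$, and $n+2s-4+\ell<N$. The others were considered above. Thus $|\partial^\beta\K_+\widehat W_K(x)|\le C|x|^{-N}$ for $|x|\ge2$. In all three cases this is bounded by the right-hand side of \eqref{eq:far}.
\end{proof}

\section{Proofs of the converse and its corollary}\label{sec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Steps 1 and 2 prove (1), and Steps 3 and 4 prove (2).

\medskip
\textbf{Step 1. Isolating the first correction.}
Choose $c\notin\Lambda$ with $c>\max\{\ell,\lambda_1\}$. By Theorem~\ref{thm:series}(1), $S=\sum_{\lambda<c}T_\lambda$ is of class $C^\ell$ in a punctured neighborhood of the origin. Let $Du(x)=u(2x)$. The form of the terms shows that $(D-2^\lambda)^2T_\lambda=0$. The polynomials $(X-2^\lambda)^2$ are pairwise coprime. So there is a polynomial $Q$ congruent to $1$ modulo $(X-2^{\lambda_1})^2$ and to $0$ modulo $(X-2^\lambda)^2$ for every other $\lambda\in\Lambda$ below $c$. Then $Q(D)S=T_{\lambda_1}=-U_1$. Hence $U_1$ is of class $C^\ell$ in a smaller punctured neighborhood. Since $DU_1-2^{\lambda_1}U_1$ is a polynomial, $U_1\in C^\ell(\Rz)$.

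\medskip
\textbf{Step 2. Recovering $\nu$ from $U_1$.}
The distribution $|\xi|^4\widehat U_1-\psi$ is supported at the origin. By \eqref{eq:nu}, there is a polynomial $P$ such that
\[
\nu=-\Delta^2U_1+P\qquad\text{in }\Rz .
\]
If $\ell\ge4$, then $\nu$, and hence $\mu$, has a density with $\ell-4$ continuous derivatives. Both conclusions follow.

If $\ell\le3$, test the identity against the function $\eta_{\theta,r}$ of \eqref{eq:caps}. The Taylor polynomial of $U_1$ of degree $\ell$ at $\theta$ is annihilated by $\Delta^2$ and may be subtracted. This gives
\[
\int\eta_{\theta,r}\dd\nu\le o(r^\ell)\,r^{n-4}+Cr^n=o(r^{n+\ell-4})\qquad\text{as }r\to0,
\]
uniformly in $\theta\in\Sn$. By \eqref{eq:caps}, $\mu(B_r(\theta))=o(r^{n+\ell-5})$ uniformly in $\theta$. So $\mu$ is $(\ell-4)$-regular, and it has no atoms if $\ell\ge5-n$.

\medskip
\textbf{Step 3. Identifying the terms at infinity.}
Put $N=n+2s+\tau$. Terms $H_i$ of degree at most $-N$ can be absorbed in the error, so assume that all degrees exceed $-N$. Let $K\ge0$ be the least integer with $2s-n-K\sigma\le-N$. For $\varphi\in C_c^\infty(\Rz)$ and $R\ge1$, put $\varphi_R=R^{-n}\varphi(\cdot/R)$. By \eqref{eq:WK},
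\[
|\langle W_K,\varphi_R\rangle|\le C\int_{\R^n}|\xi|^{K\sigma-2s}|\widehat\varphi(R\xi)|\dd\xi\le CR^{-N}.
\]
Together with the hypothesis, this shows that
\[
\Bigl\langle\sum_{k<K}(-1)^kV_k-\sum_iH_i,\ \varphi_R\Bigr\rangle=O(R^{-N})\qquad\text{as }R\to\infty .
\]
The left-hand side is a finite linear combination of powers $R^\lambda$ with real $\lambda>-N$. It must therefore vanish identically. Taking $R=1$, we see that the two sums agree in $\Rz$. Hence $W_K=O(|x|^{-N})$ outside a ball.

\medskip
\textbf{Step 4. Recovering $\psi$ from $W_K$.}
By Step 3, $W_K$ is the sum of a compactly supported distribution and a function bounded by $C(1+|x|)^{-N}$. For $\chi\in C_c^\infty(\Rz)$ it follows that
\[
|\Fi(\chi\widehat W_K)|=|(\Fi\chi)*W_K|\le C_\chi(1+|x|)^{-N}.
\]
This function is also integrable. Indeed, $\mu$ is $(1-n)$-regular, so $\widehat W_K\in\A^\loc_{1+2s}$ by \eqref{eq:WK}, Proposition~\ref{prop:symbol}, and Lemma~\ref{lem:wiener}. We conclude that $\widehat W_K\in\A_N^\loc$.

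With $Y=|\xi|^2/\psi$, formula \eqref{eq:WK} reads
\[
(-1)^K|\xi|^2\,\widehat W_K=g(Y),\qquad g(t)=\frac{t^{K+1}}{1+t}.
\]
Since $g'>0$ on $(0,\infty)$, the inverse $g^{-1}$ is positive and real analytic on the open interval $g((0,\infty))$. Lemma~\ref{lem:wiener}(2), applied to $1/g^{-1}$, gives $1/Y\in\A_N^\loc$. Hence $\psi=|\xi|^2/Y\in\A_N^\loc$, and $\mu$ is $\tau$-regular by Proposition~\ref{prop:symbol}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assertion (1) follows from Theorems~\ref{thm:pointwise}(2) and~\ref{thm:converse}(2) with arbitrarily large $\tau$. For (2), apply Theorem~\ref{thm:pointwise}(1) with $\tau=1-n$, and Theorem~\ref{thm:converse}(1) to a spectral measure with atoms.

For (3), note that $s>\frac13$ means $\sigma<4s$. In that case Theorem~\ref{thm:pointwise}(2) applies with $\tau=\ell=0$ and $K=2$, and gives
\[
W_2=O\bigl(|x|^{2s-n-2\sigma}+|x|^{-n-2s}\log|x|\bigr)=o\bigl(|x|^{4s-2-n}\bigr).
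\]
If $s<\frac13$, choose $0<\tau<\min\{1,2-6s\}$. Then $4s-2-n<-n-2s-\tau$, and Theorem~\ref{thm:converse}(2) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:radial}}\label{sec:radial}

\begin{proof}
\textbf{Step 1. The coefficients.}
We now have $e_z=|\xi|^{-n-z}$. The Riesz formula $\Fi|\xi|^{-\alpha}=\kappa_{n,\alpha}|x|^{\alpha-n}$, $0<\alpha<n$, and analytic continuation give
\[
E_z=\kappa_{n,n+z}\,r^z=\frac{\Gamma(-\frac z2)}{2^{n+z}\pi^{n/2}\Gamma(\frac{n+z}2)}\,r^z
\qquad\text{in }\Rz
\]
for all $z\notin2\mathbb N_0$. Since $\Gamma(-j+t)=\frac{(-1)^j}{j!}\bigl(\frac1t+\Psi(j+1)+O(t)\bigr)$,
\[
E_{2j+\varepsilon}=a_jr^{2j}\Bigl(-\frac1\varepsilon+\log\frac2r+\frac{\Psi(j+1)+\Psi(j+\frac n2)}2+O(\varepsilon)\Bigr).
\]
Thus $P_j=a_jr^{2j}$, and (1) follows from \eqref{eq:T}.

By the reflection formula for the Gamma function,
\begin{equation}\label{eq:reflection}
E_{2-n-\zeta}=B(\zeta)\sin\frac{\pi\zeta}2\;r^{2-n-\zeta}\qquad\text{for }\Re\zeta>0 .
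\end{equation}
For $\zeta=(k+1)\sigma$ we have $\sin\frac{\pi\zeta}2=(-1)^k\sin((k+1)\pi s)$, which gives the formula for $V_k$. These sines do not tend to zero, while $B(p)r^{-p}\to\infty$ as $p\to\infty$. Hence the series diverges.

\medskip
\textbf{Step 2. The error bound.}
Let $p=(K+\frac12)\sigma$ and $z=2-n-p+iy$. Then $\sin\pi w(z)=(-1)^{K+1}\cosh(\pi y/\sigma)$. By \eqref{eq:shift} and \eqref{eq:reflection},
\begin{equation}\label{eq:WK-integral}
W_K(x)=\frac{(-1)^KB(p)\,r^{2-n-p}}{2\sigma}
\int_\R\Theta(y)\,\frac{\sin\frac{\pi(p-iy)}2}{\cosh(\pi y/\sigma)}\dd y,
\end{equation}
where $\Theta(y)=r^{iy}B(p-iy)/B(p)$. We have $|\Theta|\le1$ by \eqref{eq:gamma}, and the sine is at most $\cosh\frac{\pi y}2$ in modulus. Since $\sigma<2$, formula \eqref{eq:sech} gives
\begin{equation}\label{eq:cosh-ratio}
\int_\R\frac{\cosh(\pi y/2)}{\cosh(\pi y/\sigma)}\dd y=\frac{\sigma}{\cos\frac{\pi\sigma}4}=\frac\sigma{\sin\frac{\pi s}2}.
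\end{equation}
This justifies \eqref{eq:WK-integral} pointwise and proves \eqref{eq:explicit-far}.

\medskip
\textbf{Step 3. Optimal truncation.}
Let $r\to\infty$ with $p-r$ bounded. For fixed $y$ we have $\Gamma(t-iy/2)/\Gamma(t)\sim t^{-iy/2}$ as $t\to\infty$. Therefore $\Theta(y)=(r/p)^{iy}(1+o(1))\to1$. By dominated convergence, replacing $\Theta$ by $1$ changes the integral in \eqref{eq:WK-integral} by $o(1)$. The part of $\sin\frac{\pi(p-iy)}2$ that is even in $y$ equals
\[
\sin\frac{\pi p}2\cosh\frac{\pi y}2=(-1)^K\cos\bigl((K+\tfrac12)\pi s\bigr)\cosh\frac{\pi y}2 .
\]
Hence, by \eqref{eq:cosh-ratio},
\[
W_K(x)=\frac{B(p)\,r^{2-n-p}}2\left(\frac{\cos((K+\frac12)\pi s)}{\sin\frac{\pi s}2}+o(1)\right).
\]
Finally, Stirling's formula gives
\[
\frac{B(p)\,r^{2-n-p}}2\sim(2\pi)^{-n/2}\,p^{n/2-2}\,r^{2-n}\Bigl(\frac p{er}\Bigr)^p\sim\frac{e^{-r}}{(2\pi r)^{n/2}},
\]
and \eqref{eq:optimal} follows.
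\end{proof}

\appendix

\section{The Homogeneous Distributions $E_z$}

We use the following standard facts, in which $u,v\in\R$; for \eqref{eq:gamma} see \cite[5.6.6 and 5.6.7]{NIST}.
\begin{gather}
\max\{|\sinh v|,\ |\sin u|\cosh v\}\le|\sin(u+iv)|\le\cosh v,\label{eq:sin}\\
\begin{aligned}
|\Gamma(u+iv)|&\le\Gamma(u)&&\text{for }u>0,\\
|\Gamma(u+iv)|&\ge\Gamma(u)(\cosh\pi v)^{-1/2}&&\text{for }u\ge\tfrac12,
\end{aligned}\label{eq:gamma}\\
\int_\R\frac{e^{\alpha v}}{\cosh\pi v}\dd v=\frac1{\cos(\alpha/2)}\qquad\text{for }|\Re\alpha|<\pi.\label{eq:sech}
\end{gather}

\begin{prop}\label{prop:Ez}
The family \eqref{eq:Ez} has the following properties.
\begin{enumerate}
\item It extends meromorphically to $\mathbb C$ with values in $\mathcal S'(\R^n)$, and is given by \eqref{eq:plane} for $\Re z>-1$. Its poles are the points $2j$, $j\in\mathbb N_0$. They are simple, with residues $-P_j$. The constant Laurent coefficient at $2j$ is the sum of $P_j(x)\log\frac1{|x|}$ and a homogeneous function of degree $2j$.
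\item For $\varphi\in\mathcal S(\R^n)$ and $A>0$, the function $\langle E_z,\varphi\rangle$ is bounded on $\{|\Re z|\le A,\ |\Im z|\ge1\}$.
\item For every $k\ge0$, $\widehat U_k=\psi^k|\xi|^{-2k-2}$ in $\Rz$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\Re z<0$ the function $e_z$ is even, locally integrable, and of polynomial growth. Hence
\begin{equation}\label{eq:pairing}
\langle E_z,\varphi\rangle=(2\pi)^{-n}\int_{\R^n}e_z\,\widehat\varphi\dd\xi
\end{equation}
is holomorphic there. Let $-1<\Re z<0$ and $\varepsilon>0$. In polar coordinates,
\[
\Fi\bigl(e^{-\varepsilon|\xi|}e_z\bigr)(x)=\frac{\Gamma(-z)}{(2\pi)^n}\int_{\Sn}b(\theta)^{z+n-2}(\varepsilon-ix\cdot\theta)^z\dd\theta .
\]
For real $t\ne0$ we have $|(\varepsilon-it)^z|\le e^{\pi|\Im z|/2}|t|^{\Re z}$, and $(\varepsilon-it)^z\to|t|^ze^{-i\pi z\operatorname{sgn}(t)/2}$ as $\varepsilon\to0$. After pairing with $\varphi$, dominated convergence applies on $\R^n\times\Sn$. As $b$ is even, we get
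\[
E_z(x)=\frac{\Gamma(-z)\cos\frac{\pi z}2}{(2\pi)^n}\int_{\Sn}b(\theta)^{z+n-2}|x\cdot\theta|^z\dd\theta .
\]
The reflection formula turns this into \eqref{eq:plane}. The integral is holomorphic for $\Re z>-1$, which gives the continuation, the poles, and the residues. Expanding $E_z(x)=|x|^zE_z(x/|x|)$ at $z=2j$ gives the form of the constant coefficient. This proves (1).

For $\Re z\le-\frac12$, assertion (2) follows from \eqref{eq:pairing} and $|e_z|=e_{\Re z}$. For $-\frac12\le\Re z\le A$ and $|\Im z|\ge1$, the quantity $|\Gamma(1+z)\sin\frac{\pi z}2|$ is bounded below by \eqref{eq:sin} and \eqref{eq:gamma}, and $\int|x\cdot\theta|^{\Re z}|\varphi(x)|\dd x$ is bounded above. So (2) follows from \eqref{eq:plane}.

If $\widehat\varphi\in C_c^\infty(\Rz)$, the right-hand side of \eqref{eq:pairing} is entire. The identity then holds for all $z$, and (3) is the case $z=\lambda_k$.
\end{proof}

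\section{A Weighted Wiener Algebra and Dyadic Estimates}\label{app:wiener}

Let $N\ge0$. For $F=a+\widehat f$ with $a\in\mathbb C$ and $f\in L^1(\R^n)$, put
\[
\|F\|_*=|a|+\|f\|_{L^1},\qquad [F]_N=\|(1+|x|)^Nf\|_{L^\infty},\qquad\|F\|_N=\|F\|_*+[F]_N .
\]
Let $\A_N$ be the Banach space of such $F$ with $\|F\|_N<\infty$. Let $\A_N^\loc$ consist of the functions $F$ on $\Rz$ such that $\chi F\in\A_N$ for every $\chi\in C_c^\infty(\Rz)$. It contains $C^\infty(\Rz)$.

The next lemma is a weighted Wiener--L\'evy theorem of a well-known type. We include the proof, which follows Brandenburg \cite{B1975}.

\begin{lemma}\label{lem:wiener}
\quad
\begin{enumerate}
\item Up to an equivalent norm, $\A_N$ is a Banach algebra under pointwise multiplication. If $F\in\A_N$ and $\inf|F|>0$, then $1/F\in\A_N$.
\item $\A_N^\loc$ is an algebra. If $F\in\A_N^\loc$ takes values in an open interval $I\subset\R$ and $g$ is real analytic on $I$, then $g\circ F\in\A_N^\loc$.
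\end{enumerate}
\end{lemma}

\begin{proof}
From $(1+|x|)^N\le2^N\bigl((1+|y|)^N+(1+|x-y|)^N\bigr)$ we obtain
\[
[F_1F_2]_N\le2^N\bigl([F_1]_N\|F_2\|_*+\|F_1\|_*[F_2]_N\bigr).
\]
Hence $\|F_1F_2\|_N\le2^N\|F_1\|_N\|F_2\|_N$ and
\[
\|F^{2k}\|_N\le2^{N+1}\|F^k\|_N\|F^k\|_* .
\]
Gelfand's formula in $L^1(\R^n)$ with a unit adjoined says that $\|F^k\|_*^{1/k}\to\sup|F|$. Taking $k$-th roots above, we find that the spectral radius of $F$ in $\A_N$ is at most $\sup|F|$. If $\inf|F|>0$ and $A=\sup|F|^2$, the series
\[
\frac1F=\frac{\overline F}A\sum_{k=0}^\infty\Bigl(1-\frac{F\overline F}A\Bigr)^k
\]
therefore converges in $\A_N$. This proves (1).

Given $\chi$, choose $\widetilde\chi\in C_c^\infty(\Rz)$ with $0\le\widetilde\chi\le1$ and $\widetilde\chi=1$ on $\operatorname{supp}\chi$. The identity $\chi F_1F_2=(\chi F_1)(\widetilde\chi F_2)$ shows that $\A_N^\loc$ is an algebra. Fix $t_0\in I$ and put $\widetilde F=\widetilde\chi F+(1-\widetilde\chi)t_0\in\A_N$. The range of $\widetilde F$ is a compact subset of $I$, and by (1) it is the spectrum of $\widetilde F$. The holomorphic functional calculus gives $g\circ\widetilde F\in\A_N$. Finally, $\chi\cdot(g\circ F)=\chi\cdot(g\circ\widetilde F)$.
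\end{proof}

We say that $F\in\A_N^\loc$ has \emph{order $d$ at high frequencies} if, for every $\chi\in C_c^\infty(\Rz)$,
\[
\|\chi F(2^j\cdot)\|_N\le C_\chi2^{jd}\qquad\text{for all integers }j>0.
\]
It has \emph{order $d$ at low frequencies} if the same holds for $j\le0$. Orders add under multiplication. A function in $\A_N^\loc$ that is homogeneous of degree $d$ has order $d$ at both ends.

Fix a nonnegative $\phi\in C_c^\infty(\Rz)$ with $\sum_{j\in\mathbb Z}\phi(2^{-j}\xi)=1$ for $\xi\ne0$, and put
\[
\K_jF=\Fi\bigl(\phi(2^{-j}\cdot)F\bigr),\qquad
\K_+F=\sum_{j>0}\K_jF,\qquad\K_-F=\sum_{j\le0}\K_jF .
\]

\begin{lemma}\label{lem:dyadic}
Let $F\in\A_N^\loc$, $d\in\R$, $|\beta|=\ell$, and $q=n+d+\ell$.
\begin{enumerate}
\item Suppose that $F$ has order $d$ at high frequencies. Then $\K_+F$ converges in $\mathcal S'$, and $u-\K_+F\in C^\infty(\R^n)$ for every $u\in\mathcal S'$ with $\widehat u=F$ in $\Rz$. If $q<N$, then $\K_+F\in C^\ell(\Rz)$ and $|\partial^\beta\K_+F(x)|\le C|x|^{-N}$.
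\item Suppose that $F$ has order $d>-n$ at low frequencies. Then $\K_-F$ is smooth, and for $|x|\ge2$,
\[
|\partial^\beta\K_-F(x)|\le C
\begin{cases}
|x|^{-q},&q<N,\\
|x|^{-N}\log|x|,&q=N,\\
|x|^{-N},&q>N.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, $\partial^\beta\K_jF(x)=2^{j(n+\ell)}\Fi\bigl((i\xi)^\beta\phi\,F(2^j\cdot)\bigr)(2^jx)$. So, in the relevant range of $j$,
\begin{equation}\label{eq:piece}
|\partial^\beta\K_jF(x)|\le C_\beta\,2^{jq}(1+2^j|x|)^{-N}.
\end{equation}
In case (1), $F$ has polynomial growth at infinity, because $\|\cdot\|_N$ dominates the supremum norm. Hence the series converges in $\mathcal S'$. The Fourier transform of $u-\K_+F$ has compact support, so this distribution is smooth. If $q<N$, the bounds $C2^{j(q-N)}|x|^{-N}$ are summable over $j>0$, and so are those for derivatives of lower order.

In case (2) we have $q>0$ for every $\beta$, so the series converges uniformly with all its derivatives. For $|x|\ge2$, \eqref{eq:piece} gives
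\[
|\partial^\beta\K_-F(x)|\le C\sum_{2^j\le1/|x|}2^{jq}+C|x|^{-N}\sum_{1/|x|<2^j\le1}2^{j(q-N)},
\]
and the three bounds follow.
\end{proof}

\section{The Symbol of a Stable Operator}

For $\varphi\in C_c^\infty(\Rz)$ we have $\langle\Fi\psi,\varphi\rangle=L\varphi(0)=-\int\varphi\dd\nu$. That is,
\begin{equation}\label{eq:nu}
\Fi\psi=-\nu\qquad\text{in }\Rz .
\end{equation}
If $\nu$ has a continuous density in $\Rz$, this density is homogeneous of degree $-n-2s$, and its restriction to $\Sn$ is a density of $\mu$.

Fix a nonnegative $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and let $\eta_{\theta,r}(x)=\eta((x-\theta)/r)$. The ball $B_r(\theta)$ contains all points $t\theta'$ with $|t-1|<r/2$ and $\theta'\in\Sn\cap B_{r/2}(\theta)$. Therefore
\begin{equation}\label{eq:caps}
r\,\mu\bigl(B_{r/2}(\theta)\bigr)\le C\int\eta_{\theta,r}\dd\nu\qquad\text{for }\theta\in\Sn,\ 0<r<\tfrac14 .
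\end{equation}

\begin{prop}\label{prop:symbol}
Let $\tau\ge1-n$ and $N=n+2s+\tau$. If $\mu$ is $\tau$-regular, then $\psi\in\A_N^\loc$. The converse holds if $\tau\notin\mathbb N_0$.
\end{prop}

\begin{proof}
\emph{The direct statement.}
Let $\chi\in C_c^\infty(\Rz)$ and $f=\Fi\chi$, so that $\Fi(\chi\psi)=Lf$. The Schwartz function $f$ has vanishing moments of all orders. The $L^1$ and $L^\infty$ norms of $2f-f(\cdot+y)-f(\cdot-y)$ are at most $C\min\{1,|y|^2\}$. Hence $Lf\in L^1\cap L^\infty$, and it remains to prove that $|Lf(x)|\le C|x|^{-N}$ for $|x|\ge4$.

Since $f$ and its derivatives decay rapidly, the region $|y|\le1$ contributes $O(|x|^{-N})$ to $Lf(x)$. On $|y|>1$ the measure $\nu$ is finite and even. Consequently
\[
Lf(x)=-\int_{\Omega}f(x-y)\dd\nu(y)+O(|x|^{-N}),\qquad\Omega=B_{|x|/2}(x).
\]

Let $\tau\le0$ and $0<t\le|x|/2$. Every $y\in B_t(x)$ satisfies $\bigl||y|-|x|\bigr|<t$ and $\bigl|\frac y{|y|}-\frac x{|x|}\bigr|<\frac{2t}{|x|}$. Thus
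\[
\nu(B_t(x))\le Ct\,|x|^{-1-2s}\Bigl(\frac t{|x|}\Bigr)^{n-1+\tau}=Ct^{n+\tau}|x|^{-N}.
\]
Summing over $B_1(x)$ and the dyadic annuli centered at $x$, we obtain $\int_\Omega|f(x-y)|\dd\nu(y)\le C|x|^{-N}$.

Let $\tau>0$. Then $\nu$ has a density $J$, homogeneous of degree $-n-2s$ and locally of class $C^\tau$ in $\Rz$. Let $Q_x$ be its Taylor polynomial of degree $\lceil\tau\rceil-1$ at $x$. By homogeneity,
\[
|J(y)-Q_x(y)|\le C|x|^{-N}|x-y|^\tau\qquad\text{for }y\in\Omega,
\]
so $J-Q_x$ contributes $O(|x|^{-N})$. Since the moments of $f$ vanish and $|Q_x(y)|\le C(1+|x-y|)^\tau$,
\[
\int_\Omega f(x-y)Q_x(y)\dd y=-\int_{\R^n\setminus\Omega}f(x-y)Q_x(y)\dd y=O(|x|^{-N}).
\]

\smallskip
\emph{The converse.}
Let $\psi\in\A_N^\loc$. By \eqref{eq:nu} and Lemma~\ref{lem:dyadic}(1), $\nu+\sum_{j>0}\K_j\psi$ is smooth in $\Rz$. By \eqref{eq:piece}, on each compact subset of $\Rz$,
\begin{equation}\label{eq:psi-piece}
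|\partial^\beta\K_j\psi|\le C_\beta\,2^{j(|\beta|-\tau)}\qquad\text{for }j>0 .
\end{equation}
If $\tau>0$ is not an integer, the series converges locally in $C^\ell$ with $\ell=\lfloor\tau\rfloor$. Moreover,
\[
\sum_{j>0}2^{j(\ell-\tau)}\min\{1,2^jt\}\le Ct^{\tau-\ell}\qquad\text{for }0<t<1.
\]
So the derivatives of order $\ell$ are locally H\"older continuous with exponent $\tau-\ell$, and $\mu$ has a $C^\tau$ density.

If $\tau<0$, write $\K_j\psi=(-\Delta)^n\K_j(|\xi|^{-2n}\psi)$. By \eqref{eq:piece}, $|\K_j(|\xi|^{-2n}\psi)|\le C2^{-j(2n+\tau)}$ for $|x|\ge\frac12$. Using either \eqref{eq:psi-piece} or this bound after integrating by parts, we get
\[
|\langle\K_j\psi,\eta_{\theta,r}\rangle|\le Cr^n2^{-j\tau}\min\{1,(2^jr)^{-2n}\}\qquad\text{for }0<r<\tfrac14 .
\]
As $0<-\tau<2n$, the sum over $j$ is at most $Cr^{n+\tau}$. The smooth part contributes $O(r^n)$. Hence $\int\eta_{\theta,r}\dd\nu\le Cr^{n+\tau}$, and \eqref{eq:caps} shows that $\mu$ is $\tau$-regular.
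\end{proof}

\end{document}
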